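# Supersymmetry from level degeneracy on a circle with point interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the supersymmetric Hamiltonians on a circle with an integrable potential and any finite number of transmitting point interactions at arbitrary positions. No form is assumed for the supercharges. If all but $m$ levels are doubly degenerate, the system has a supercharge equal to the half-turn of the circle times a differential operator of order $m$. Its square is a polynomial of degree $m$ in the Hamiltonian. This yields all $N=2$ supersymmetric models in closed form. For a free particle we prove that $m\le2$, however many point interactions are present, and we list all cases. For a circle cut by two walls, we prove a converse to the construction of Nagasawa, Sakamoto and Takenaga.

## 1 Introduction

A point interaction in one dimension is a connection condition labelled by a $U(2)$ matrix [1]. For special matrices the energy levels pair up [2], as they do in supersymmetric quantum mechanics [3]. Nagasawa, Sakamoto and Takenaga [4] placed two such interactions at opposite points of a circle and found the connection conditions admitted by first-order supercharges built from parity and half-reflection. Related models were obtained on lines and intervals [5], and extended supersymmetry was obtained from $2^n$ equally spaced singularities [6]. These constructions begin by fixing the positions of the singularities and the form of the supercharges, so they do not decide which other Hamiltonians are supersymmetric. On a circle, this question was answered for a free particle with one singularity [7].

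In this paper we start from the spectrum and derive the supercharge. The number, positions and types of the point interactions are arbitrary, and so is the potential. When no interaction is an impenetrable wall, we show that double degeneracy of all but $m$ levels forces a supercharge of order $m$. The cases $m=0,1$ give necessary and sufficient conditions for $N=2$ supersymmetry. In particular, a unique supersymmetric vacuum requires the singularities to come in antipodal pairs with reciprocal parameters, and it excludes interactions of $\delta'$ type. With walls, degeneracy alone does not have such consequences. We show that degeneracy for two choices of one wall does, and that it singles out the superpotential models of ref. [4]. Finally, we solve the free particle completely for transmitting interactions. It has a second-order family besides those of orders zero and one, and it has no family of higher order.

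## 2 Point interactions and transfer matrices

This section fixes the model and collects two facts about its transfer matrices.

We consider
$$
H=-\frac{d^2}{dx^2}+V(x) \tag{2.1}
$$
on a circle of length $2l$, with $V$ real and integrable. A $U(2)$ connection condition is imposed at each of finitely many points $\xi$. If its matrix is diagonal, it splits into a Dirichlet or Robin condition on each side, and we call it a *wall*. Otherwise it is *transmitting* and can be written as [1,2]
$$
\Psi(\xi_+)=e^{i\chi_\xi}\Lambda_\xi\Psi(\xi_-),\qquad
\Psi=\begin{pmatrix}\psi\\ \psi'\end{pmatrix},\qquad
\Lambda_\xi=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\mathbf R). \tag{2.2}
$$
We fix the sign of $\Lambda_\xi$ by requiring either $b>0$, or $b=0$ and $a>0$. The interaction is of *$\delta'$ type* if $b>0$. The operator $H$ is self-adjoint and bounded below, with discrete spectrum. Operator identities below hold on the span $\mathcal D$ of its eigenfunctions.

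We call $H$ *$N=2$ supersymmetric* if there are a real $E_0$ and symmetric operators $Q_1,Q_2:\mathcal D\to\mathcal D$ with
$$
\{Q_a,Q_b\}=2(H-E_0)\delta_{ab}. \tag{2.3}
$$
Nothing else is assumed about the $Q_a$. Eq. (2.3) implies that $H\ge E_0$ and that every level above $E_0$ has even multiplicity. Conversely, for such a spectrum, Pauli matrices multiplied by $\sqrt{E-E_0}$ on each level solve eq. (2.3).

With exactly one wall all levels are simple, so there is no supersymmetry. Until Section 5.2 we assume that there is no wall. Every level is then a singlet or a doublet. We say that *$H$ has $m$ singlets* if exactly $m<\infty$ levels $E_1,\dots,E_m$ are simple, and we put
$$
P(E)=\prod_{j=1}^m(E-E_j).
$$

Extend $V$ and the $\Lambda_\xi$ periodically to the line. A piecewise constant phase rotation removes the $\chi_\xi$ and leaves
$$
\psi(x+2l)=e^{-i\phi}\psi(x),\qquad \phi=\sum_\xi\chi_\xi .
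$$
We work in this gauge. By adding points with $\Lambda=1$, we may assume that the set of singular points is invariant under $x\to x+l$.

Let $Y(x,t)$ be the transfer matrix from $t$ to $x$ at energy $E$. Between singular points it obeys
$$
\partial_xY=\mathcal A(x)Y,\qquad \mathcal A=\begin{pmatrix}0&1\\V-E&0\end{pmatrix},
$$
and across $\xi$ it is multiplied by $\Lambda_\xi$. It has determinant one, is real for real $E$, and is entire in $E$ of order at most $1/2$. Put $M(x)=Y(x+2l,x)$ and $\Delta=\operatorname{tr}M$.

### 2.1 Behaviour at large complex energy

Let $E=-\kappa^2$, with $\kappa\to\infty$ in the sector $|\arg\kappa|\le\pi/4$. For a $2\times2$ matrix $X$ write
$$
\widetilde X=S^{-1}XS,\qquad S=\operatorname{diag}(1,\kappa),\qquad \Pi_\pm=\tfrac12(1\pm\sigma_1).
$$
On an arc of length $h$ without singular points, the standard Volterra estimate gives $\widetilde Y=e^{\kappa h}(\Pi_++o(1))$. At a singular point,
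$$
\widetilde\Lambda=\begin{pmatrix}a&b\kappa\\c/\kappa&d\end{pmatrix},\qquad
\Pi_+\widetilde\Lambda\,\Pi_+=\tfrac12\,(b\kappa+a+d+c/\kappa)\,\Pi_+ .
$$
The leading coefficient, $b/2$ or $(a+a^{-1})/2$, is positive. Multiplying these factors, and taking the adjugate for the inverse, we obtain for regular points $t<x$
$$
\widetilde Y(x,t)=C\kappa^ne^{\kappa(x-t)}(\Pi_++o(1)),\qquad
\widetilde Y(t,x)=C\kappa^ne^{\kappa(x-t)}(\Pi_-+o(1)). \tag{2.4}
$$
Here $C>0$, and $n$ counts the interactions of $\delta'$ type in $(t,x)$.

### 2.2 Multiplicities

A doublet requires $M=e^{-i\phi}$, and hence $e^{i\phi}=\epsilon=\pm1$. Assume this value of the flux. The eigenvalues are then the zeros of $\det(M-\epsilon)=2-\epsilon\Delta$.

Let a dot denote $\partial_E$. Variation of constants gives
$$
\dot M=MJG,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
G=\int_x^{x+2l}u(t)u(t)^T\,dt, \tag{2.5}
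$$
where $u(t)^T$ is the first row of $Y(t,x)$. For real $E$ the matrix $G$ is positive definite, and the solution with data $\Psi(x)$ has squared norm $\Psi^\dagger G\Psi$.

At a doublet $E_*$ we have $M=\epsilon$, so
$$
2-\epsilon\Delta=(E-E_*)^2\det G+O((E-E_*)^3). \tag{2.6}
$$
At a singlet, $M-\epsilon$ is nonzero and nilpotent. Hence $(M-\epsilon)J=\pm vv^T$ for a real $v\ne0$, and $\dot\Delta=\pm v^TGv\neq0$. Thus the order of each zero of $2-\epsilon\Delta$ equals the multiplicity of the level.

## 3 Connection conditions compatible with degeneracy

We now turn the spectral condition into a local relation between antipodal points. We use Hadamard's factorization and the Phragmén–Lindelöf theorem [8].

We first record a criterion for an entire matrix to be a polynomial. Suppose that $B(E)$ is entire of order at most $1/2$ and that
$$
\widetilde B=\gamma_+\kappa^p(\Pi_++o(1))+\gamma_-\kappa^q(\Pi_-+o(1)),\qquad \gamma_\pm\ne0, \tag{3.1}
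$$
with $p,q$ real. The entries are polynomially bounded on the imaginary $E$ axis. The Phragmén–Lindelöf theorem extends this bound to both half-planes, so $B$ is a polynomial. It follows that the diagonal entries of $\widetilde B$ are even in $\kappa$ and the off-diagonal entries are odd.

If $p\ne q$, all four entries would have the same leading power, which contradicts these parities. Hence $p=q$. The leading coefficient has diagonal entries $(\gamma_++\gamma_-)/2$ and off-diagonal entries $(\gamma_+-\gamma_-)/2$. The parities therefore give
$$
p=q\in\mathbf Z,\qquad \gamma_-=(-1)^p\gamma_+,\qquad \widetilde B=\gamma_+\kappa^p(\sigma_1^p+o(1)). \tag{3.2}
$$

Consider two systems with transfer matrices $Y$ and $Y^\sharp$. An *intertwiner of order $m$* is a matrix $B(x)$, real and polynomial in $E$, such that at regular points
$$
B(x)Y(x,t)=Y^\sharp(x,t)B(t),\qquad \widetilde B(x)=\kappa^m(\sigma_1^m+o(1)). \tag{3.3}
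$$
The degree in $E$ is bounded, so the first relation shows that the coefficients of $B$ are absolutely continuous on each arc and have one-sided limits. That relation is equivalent to
$$
B'=\mathcal A^\sharp B-B\mathcal A,\qquad B(\xi_+)\Lambda_\xi=\Lambda^\sharp_\xi B(\xi_-). \tag{3.4}
$$
The second relation in eq. (3.3) is a condition on the coefficients, so it also holds at $\xi_\pm$.

Compare the terms of order $\kappa^{m+1}$ in the scaled jump relation. They give $b\,\sigma_1^me_1e_2^T=b^\sharp e_1e_2^T\sigma_1^m$, where $e_1,e_2$ are the standard basis vectors. When $b=b^\sharp=0$, the terms of order $\kappa^m$ give $\sigma_1^m\operatorname{diag}(a,1/a)=\operatorname{diag}(a^\sharp,1/a^\sharp)\sigma_1^m$. Therefore
$$
\begin{aligned}
m\text{ odd}:&\quad b=b^\sharp=0,\quad a^\sharp=1/a,\\
m\text{ even}:&\quad b=b^\sharp,\quad\text{and } a^\sharp=a\text{ if }b=0 .
\end{aligned} \tag{3.5}
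$$

Now suppose that $H$ has $m$ singlets. Section 2.2 and Hadamard's theorem give $2-\epsilon\Delta=\pm PF^2$. Here $F$ is real entire of order at most $1/2$, with a simple zero at each doublet and no other zeros. Eq. (2.6) at a high doublet fixes the sign:
$$
2-\epsilon\Delta=PF^2 . \tag{3.6}
$$
The same equation shows that $P>0$ at every doublet. By eq. (2.4), $\Delta\to+\infty$ as $E\to-\infty$, so eq. (3.6) also gives $\epsilon=(-1)^{m+1}$. We choose $F>0$ for large negative $E$.

We compare the two ways of reaching the antipode of $x$ by defining
$$
B(x)=\frac{Y(x+l,x)-\epsilon Y(x-l,x)}{F}=Y(x+l,x)K(x),\qquad
K(x)=\frac{1-\epsilon M(x)^{-1}}{F}. \tag{3.7}
$$
All entries of the numerator vanish at every doublet. Hence $B$ is entire, of order at most $1/2$. Eq. (3.6) and the identity $M+M^{-1}=\Delta$ give
$$
\det K=P,\qquad K^2=(-1)^mPM^{-1}. \tag{3.8}
$$
Since $K(x)Y(x,t)=Y(x,t)K(t)$, the first relation in eq. (3.3) holds with $Y^\sharp(x,t)=Y(x+l,t+l)$. Moreover,
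$$
\det B=P,\qquad B(x+l)B(x)=(-1)^mP. \tag{3.9}
$$

Let $(C_1,n_1)$ and $(C_2,n_2)$ be the constants in eq. (2.4) for the semicircles $(x,x+l)$ and $(x-l,x)$. Eq. (3.6) gives
$$
F=\sqrt{C_1C_2}\;\kappa^{(n_1+n_2)/2-m}e^{\kappa l}(1+o(1)).
$$
The exponentials cancel in eq. (3.7). Thus $B$ has the form (3.1), with
$$
p=m+\frac{n_1-n_2}2,\quad q=m-\frac{n_1-n_2}2,\quad
\gamma_+=\sqrt{\frac{C_1}{C_2}},\quad \gamma_-=\frac{(-1)^m}{\gamma_+}.
$$
Eq. (3.2) forces $p=m$ and $\gamma_+=1$. So $B$ is an intertwiner of order $m$.

Conversely, suppose that $\epsilon=(-1)^{m+1}$ and that an intertwiner with the translated system obeys eq. (3.9), where $P$ has distinct real roots. Then $K=Y(x,x+l)B(x)$ obeys eq. (3.8). The identity $\operatorname{tr}K^2=(\operatorname{tr}K)^2-2\det K$ becomes
$$
P\,(2-\epsilon\Delta)=(\operatorname{tr}K)^2 .
$$
The zeros of $2-\epsilon\Delta$ of odd order are therefore exactly the roots of $P$. We have proved the following.

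**Result 1.** *A Hamiltonian without walls has exactly the singlets $E_1,\dots,E_m$ if and only if $e^{i\phi}=(-1)^{m+1}$ and there is an intertwiner of order $m$ with its translate by $l$ that satisfies eq. (3.9). Antipodal connection conditions then obey eq. (3.5). In particular, $m$ must be even if an interaction of $\delta'$ type is present.*

## 4 Construction of the supercharge

The first row of $B$ provides the supercharge. Write $B_{11}=\sum_j\alpha_j(x)E^j$ and $B_{12}=\sum_j\beta_j(x)E^j$, and define on $\mathcal D$
$$
A\psi=\sum_j\left[\alpha_jH^j\psi+\beta_j(H^j\psi)'\right],\qquad
(T\psi)(x)=\psi(x-l),\qquad Q=iTA. \tag{4.1}
$$
By eq. (3.3), $A$ is a differential expression of order $m$ with leading term $d^m/dx^m$. The form (4.1) remains meaningful when $V$ is merely integrable.

Let $\psi$ be an eigenfunction. Then $(A\psi)(x)$ is the first component of $Y(x+l,x)K(x)\Psi(x)$. Hence $Q$ maps the solution with data $\Psi(x)$ to the solution with data $iK(x)\Psi(x)$.

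For a singlet, $M\Psi=\epsilon\Psi$ and $F\ne0$, so $Q\psi=0$. At a doublet every solution is an eigenfunction, so $Q$ preserves all connection conditions. There eqs. (2.5) and (3.7) give
$$
K=\frac{JG}{\dot F},\qquad GK=\frac{\det G}{\dot F}\,J .
$$
The matrix $GK$ is real and antisymmetric. Thus $iK$ is hermitian for the inner product defined by $G$, which is the $L^2$ inner product. Eq. (3.8) gives $(iK)^2=P$. Since $Q$ is a hermitian matrix on each eigenspace, it is essentially self-adjoint.

**Result 2.** *If a Hamiltonian without walls has $m$ singlets, the operator $Q=iTA$ of order $m$ is essentially self-adjoint on $\mathcal D$, commutes with $H$, and satisfies*
$$
Q^2=\prod_{j=1}^m(H-E_j). \tag{4.2}
$$

Complex conjugation anticommutes with $Q$ and exchanges its two eigenstates in each doublet.

Suppose in addition that $H$ commutes with parity $\mathcal P$. On a doublet, $\mathcal P$ is a real orthogonal map that reverses the Wronskian, so it anticommutes with the antisymmetric map $TA$. Then $Q_1=Q$ and $Q_2=i\mathcal PQ$ obey $\{Q_a,Q_b\}=2P(H)\delta_{ab}$. This is a bosonized [9] form of polynomial supersymmetry [10]. Without parity, a second supercharge can still be defined level by level.

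## 5 Models with a superpotential

We next solve eq. (3.4) for orders zero and one. We keep the second system arbitrary at first, because the solution is also needed for walls.

For $m=0$, eq. (3.3) gives $B=L(g)$ for a function $g(x)$, where
$$
L(g)=\begin{pmatrix}1&0\\g&1\end{pmatrix}.
$$
The $(1,1)$ entry of eq. (3.4) gives $g=0$. Therefore
$$
B=1,\qquad V^\sharp=V,\qquad \Lambda^\sharp_\xi=\Lambda_\xi . \tag{5.1}
$$

For $m=1$, put $z=E-E_0$ and assume $\det B=z$. Eq. (3.3) then gives
$$
B=\begin{pmatrix}w&1\\w\hat w-z&\hat w\end{pmatrix}
$$
with $w,\hat w$ independent of $E$. The $(1,2)$ entry of the differential equation gives $\hat w=w$. Its diagonal entries give
$$
V=E_0+w^2-w',\qquad V^\sharp=E_0+w^2+w', \tag{5.2}
$$
and the remaining entry then holds identically.

We may write $B=L(w)ZL(w)$ with $Z=\begin{pmatrix}0&1\\-z&0\end{pmatrix}$. With $w_\pm=w(\xi_\pm)$, the jump relation becomes
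$$
Z\,[L(w_+)\Lambda_\xi L(-w_-)]=[L(-w_+)\Lambda^\sharp_\xi L(w_-)]\,Z .
$$
It holds for all $z$ exactly when, for some $\lambda_\xi>0$,
$$
L(w_+)\Lambda_\xi L(-w_-)=\operatorname{diag}(\lambda_\xi,\lambda_\xi^{-1}),\qquad
L(-w_+)\Lambda^\sharp_\xi L(w_-)=\operatorname{diag}(\lambda_\xi^{-1},\lambda_\xi). \tag{5.3}
$$
Conversely, eqs. (5.2) and (5.3) make $B$ an intertwiner.

### 5.1 No walls

Supersymmetry in the sense of eq. (2.3) is equivalent to $m\le1$. Indeed, a lone singlet is necessarily the ground state, because $P>0$ at every doublet. For $m=1$, eq. (3.9) says $B(x+l)=-\operatorname{adj}B(x)$, which means $w(x+l)=-w(x)$. Writing $w=W'$, we obtain the classification from Result 1.

**Result 3.** *A Hamiltonian without walls is $N=2$ supersymmetric if and only if it belongs to one of the following two classes.*

*(a) **Unique vacuum.** The flux is $e^{i\phi}=1$. There is a real function $W'$, absolutely continuous up to the ends of each arc, with*
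$$
V=E_0+W'^2-W'',\qquad W'(x+l)=-W'(x).
$$
*Apart from the phases $e^{i\chi_\xi}$, the connection conditions are*
$$
\psi(\xi_+)=\lambda_\xi\psi(\xi_-),\qquad
(\psi'+W'\psi)(\xi_+)=\lambda_\xi^{-1}(\psi'+W'\psi)(\xi_-),\qquad
\lambda_{\xi+l}=\lambda_\xi^{-1}>0 .
$$
*The supercharge (4.1) is $Q=iT(d/dx+W')$, and $Q^2=H-E_0$.*

*(b) **No singlet.** The flux is $e^{i\phi}=-1$, and $V(x+l)=V(x)$, $\Lambda_{\xi+l}=\Lambda_\xi$. The operator (4.1) is $Q=iT$, and $Q^2=1$.*

The function $W'$ may jump at the singular points. For $\lambda_\xi=1$, such jumps produce $\delta$ interactions of opposite strengths at $\xi$ and $\xi+l$. In class (b), the supersymmetry (2.3) is spontaneously broken unless $E_0$ is chosen to be the lowest level.

### 5.2 Two walls

Now put walls at $0$ and $l$, and allow any transmitting interactions elsewhere. One degenerate spectrum no longer gives a local relation between the two halves. The potentials with a given Dirichlet spectrum form an infinite-dimensional manifold [11], and any two of them can be placed on the two halves.

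The models of ref. [4] have a stronger property: they stay supersymmetric when the type of the wall at $l$ is changed. We show that this property characterizes them, apart from mirror-symmetric systems.

Let $H$ and $\hat H$ differ only in the wall at $l$, with different conditions on each of its two sides. Assume that both satisfy eq. (2.3) with the same $E_0$. Let system 1 be the half $(0,l)$, and let system 2 be the mirror image of the other half. All phases can be removed. Reflection interchanges $a$ and $d$ in eq. (2.2), so it preserves our sign convention.

For $i=1,2$, let $\Phi_i$ be a solution with constant real data at $0$ that satisfies the wall condition there. Let $\Xi_i$ and $\Theta_i$ be such solutions at $l$, for $H$ and $\hat H$ respectively, normalized by $\det(\Xi_i,\Theta_i)=1$. Then
$$
\Phi_i=g_i\Xi_i-f_i\Theta_i,\qquad f_i=\det(\Phi_i,\Xi_i),\qquad g_i=\det(\Phi_i,\Theta_i).
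$$
The zeros of $f_i$ and $g_i$ are the levels of the $i$th half of $H$ and $\hat H$. They are simple, by the analogue of eq. (2.5) on $(0,l)$. Supersymmetry and Hadamard's theorem give
$$
f_1=r z^\mu f_2,\qquad g_1=\hat r z^\nu g_2,\qquad \mu,\nu\in\{0,\pm1\},
$$
with nonzero real constants $r,\hat r$.

The case $\mu=\nu\ne0$ is impossible, because $f_i$ and $g_i$ have no common zero. The case $\mu=-\nu\ne0$ would make the ratio of $f_1/g_1$ to $f_2/g_2$ of order $\kappa^{\pm4}$. This is also impossible, because eq. (2.4) makes each $f_i/g_i$ of order $\kappa^j$ with $|j|\le1$. After relabelling we may therefore take $\nu=0$ and $\mu\in\{0,1\}$.

Define an entire matrix $B(x)$ by the first two of the relations
$$
B\Xi_1=rz^\mu\Xi_2,\qquad B\Theta_1=\hat r\,\Theta_2,\qquad B\Phi_1=r\hat rz^\mu\Phi_2 . \tag{5.4}
$$
The third follows from them. This matrix intertwines the two transfer matrices, and $\det B=r\hat rz^\mu$.

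By eq. (2.4), up to nonzero constants and integer powers of $\kappa$,
$$
S^{-1}\Phi_i\sim e^{\kappa x}\left[(1,1)^T+o(1)\right],\qquad
S^{-1}\Xi_i\sim e^{\kappa(l-x)}\left[(1,-1)^T+o(1)\right].
$$
The first and third relations in eq. (5.4) thus put $B$ in the form (3.1). Eq. (3.2) and the value of $\det B$ give
$$
\widetilde B=\gamma(x)\kappa^\mu(\sigma_1^\mu+o(1)),\qquad \gamma(x)^2=r\hat r .
$$
The sign of $\gamma$ is constant on each arc. It cannot change at a singular point, since the comparison leading to eq. (3.5) would then equate a positive number to a negative one. Hence $B/\gamma$ is an intertwiner of order $\mu$ with determinant $z^\mu$.

If $\mu=0$, eqs. (5.1) and (5.4) show that the two halves are mirror images, including their wall conditions. If $\mu=1$, eqs. (5.2) and (5.3) apply, and
$$
\frac B\gamma\begin{pmatrix}1\\-w\end{pmatrix}=-z\begin{pmatrix}0\\1\end{pmatrix},\qquad
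\frac B\gamma\begin{pmatrix}0\\1\end{pmatrix}=\begin{pmatrix}1\\w\end{pmatrix}.
$$
At $z=0$, the data of $\Phi_1$ and $\Xi_1$ at their walls must lie in the kernel of $B$. The vector $B\Theta_1$ is independent of $E$ at $l$, so the first component of $\Theta_1(l)$ vanishes. This fixes all wall conditions:

| | half 1 | half 2 |
|---|---|---|
| at $0$, and at $l$ for $H$ | $\psi'+w\psi=0$ | $\psi=0$ |
| at $l$ for $\hat H$ | $\psi=0$ | $\psi'-w\psi=0$ |

**Result 4.** *Under the above assumptions, there are two possibilities, up to phases and relabelling. Either the halves are mirror images, or they are the superpartners (5.2), with interior connection conditions (5.3) and the wall conditions in the table.*

In the second case, let $W'$ be the odd extension of $w$, and let $\mathcal R=\operatorname{sgn}x$. Then
$$
H-E_0=-\frac{d^2}{dx^2}+W'^2-\mathcal RW'' .
$$
The tabulated conditions are the types (B,B) and (B,A) of ref. [4]. Their mirror images are (A,A) and (A,B). The only additional freedom is the mirror pairs of point interactions (5.3). All these systems are supersymmetric: $d/dx+w$ and $-d/dx+w$ are mutually adjoint between the two halves, so Witten's construction [3] applies.

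## 6 The free particle

With a potential, every value of $m$ occurs, as the Whittaker–Hill equation shows [12]. We now prove that point interactions alone cannot give $m>2$, and we find all the models that they do give.

### 6.1 Any number of transmitting interactions

Let $V=0$, with no walls and $m$ singlets. On each arc $B'=[\mathcal A,B]$ and $\mathcal A^2=-E$, which gives $B'''=-4EB'$. Comparing the highest powers of $E$ shows that $B'=0$.

Hence $B$ commutes with $\mathcal A$, so $B=B_{11}+B_{12}\mathcal A$. By eq. (3.3), this is a real monic polynomial of degree $m$ in $\mathcal A$:
$$
B=\prod_{j=1}^m(\mathcal A-y_j).
$$
The equation $\det B=P$ gives $E_j=-y_j^2$ after ordering the roots. A nonzero imaginary root would come with its conjugate and give a repeated $E_j$. Thus the $y_j$ are real and all singlets have $E_j\le0$.

Each $y_j(x)$ is a step function of constant modulus, and the moduli are distinct. Eq. (3.9) becomes
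$$
y_j(x+l)=-y_j(x). \tag{6.1}
$$

Since $\det B$ has a simple zero at $E_j$, the kernel of $B$ there is one-dimensional. It is spanned by $(1,y_j)^T$. The jump relation (3.4) therefore requires
$$
\Lambda_\xi\begin{pmatrix}1\\y_j(\xi_-)\end{pmatrix}\propto\begin{pmatrix}1\\y_j(\xi_+)\end{pmatrix}. \tag{6.2}
$$
The value $y=y_j(\xi_-)$ is either kept or reversed in sign. The respective conditions are
$$
by^2+(a-d)y-c=0,\qquad by^2+(a+d)y+c=0. \tag{6.3}
$$

Suppose that $m\ge3$. By eq. (6.1), every nonzero $y_j$ is reversed somewhere, so there is a point with $\Lambda\ne1$. At any such point neither polynomial in eq. (6.3) vanishes identically. If $b=0$, they have at most two roots in total. Hence $b>0$, and $m\le4$. Eq. (3.5) makes $m$ even, so $m=4$.

At each point with $\Lambda\neq1$, two values $y_1,y_2$ are then the roots of the first polynomial, and the other two, $y_3,y_4$, are the roots of the second. We have $c\ne0$, since otherwise the polynomials would share a root. Using $ad-bc=1$, we find
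$$
y_1^2y_2^2=y_3^2y_4^2=\frac{c^2}{b^2},\qquad y_3^2+y_4^2-y_1^2-y_2^2=\frac4{b^2}>0 .
$$
Of two pairs of positive numbers with equal products, the pair with the larger sum contains both the largest and the smallest number. So every nontrivial interaction reverses the values of largest and smallest modulus and keeps the middle two. The middle two are never reversed, which contradicts eq. (6.1). This proves $m\le2$.

For $m=2$, put $s=y_1+y_2$. Then $B$ is linear in $E$, with leading term $-E\,L(-s)$. The jump relation gives
$$
\Lambda_{\xi+l}=L(-s(\xi_+))\,\Lambda_\xi\,L(s(\xi_-)). \tag{6.4}
$$

Conversely, assume eqs. (6.1), (6.2) and (6.4) for the points $\xi$ of one semicircle. The matrix $B(\xi_+)\Lambda_\xi\operatorname{adj}B(\xi_-)$ is quadratic in $E$, and eq. (6.2) makes it vanish at $E_1$ and $E_2$. It therefore equals $P$ times its leading coefficient, which is $\Lambda_{\xi+l}$. This proves the jump relation at $\xi$. The relation at $\xi+l$ follows from it and $B(x+l)=\operatorname{adj}B(x)$. Result 1 now applies.

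**Result 5.** *A free particle without walls has at most two singlets if it has finitely many. The complete list of such systems is as follows.*

- *For $m=0$, they form class (b) of Result 3, with $V=0$.*
- *For $m=1$, they form class (a), with $W'$ a step function of constant modulus and $E_0=-W'^2$.*
- *For $m=2$, take $e^{i\phi}=-1$ and real step functions $y_1,y_2$ of distinct constant moduli obeying eq. (6.1). On one semicircle, choose any $\Lambda_\xi$ obeying eq. (6.2), which leaves one free parameter at each point. On the other, use eq. (6.4). Then*
$$
Q=iT\left(\frac d{dx}-y_1\right)\left(\frac d{dx}-y_2\right),\qquad Q^2=(H+y_1^2)(H+y_2^2).
$$

### 6.2 Two point interactions

We finish with two arbitrary $U(2)$ interactions at arbitrary positions, still with $V=0$.

First let both be transmitting, and write $\mathsf T_i=e^{i\chi_i}\Lambda_i$. If $\Lambda_\xi=1$, the $y_j$ are continuous at $\xi$, and the jump relation gives $\Lambda_{\xi+l}=1$. Finitely many singlets thus require antipodal positions, unless both interactions are pure phases.

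For $m=0$, Result 3 gives $\mathsf T_2=-\mathsf T_1^*$, where the star denotes complex conjugation. For $m=1$, eq. (5.3) gives $\Lambda_2=\Lambda_1^{-1}$. For $m=2$, both $y_j$ are reversed, so $s(\xi_\pm)=\pm(a+d)/b$, and eq. (6.4) gives $\Lambda_2=-\Lambda_1^{-1}$. Including the flux, we obtain
$$
\mathsf T_2=-\mathsf T_1^*\qquad\text{or}\qquad\mathsf T_2=\mathsf T_1^{-1}. \tag{6.5}
$$
At antipodal positions both conditions are also sufficient. The first is class (b). For the second, direct multiplication with $E=k^2$ gives
$$
2-\epsilon\Delta=\left[b^2E^2+(a^2+d^2+2)E+c^2\right]\frac{\sin^2kl}{k^2}.
$$
For example, antipodal $\delta'$ interactions of strengths $\pm\beta$ have singlets at $0$ and $-4/\beta^2$. They violate eq. (2.3), but they have a supercharge with $Q^2=H(H+4/\beta^2)$.

One wall gives no degeneracy, so it remains to treat two walls. On an arc of length $h$, impose $\psi'=\alpha_1\psi$ at the left end and $\psi'=-\alpha_2\psi$ at the right end, with $\alpha=\infty$ meaning Dirichlet. The levels are the zeros of
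$$
f=u\,\frac{\sin kh}{k}+v\cos kh .
$$
Here $(u,v)=(\alpha_1\alpha_2-E,\ \alpha_1+\alpha_2)$ for finite parameters. It is $(\alpha,1)$ if only one parameter $\alpha$ is finite, and $(1,0)$ if neither is.

There are finitely many singlets exactly when the ratio of the two functions $f$ is rational in $E$. Growth as $E\to-\infty$ then forces both arcs to have length $l$. Since $\tan(kl)/k$ is not rational in $E$, the remaining condition is $u_1v_2=u_2v_1$. It has two kinds of solutions:

- The arcs carry the same unordered pair $\{\alpha_1,\alpha_2\}$, and $m=0$.
- Both arcs have $v=0$. Each is either Dirichlet at both ends or obeys $\psi'=\alpha\psi$ at both ends. Its levels are $(n\pi/l)^2$ for $n\ge1$, together with $-\alpha^2$ in the latter case.

When $m=0$, let $A$ map one arc to the other by translation or reflection. For an $\alpha$ arc and a Dirichlet arc, take $A=d/dx-\alpha$. For arcs with $\alpha^2\neq\hat\alpha^2$, take $A=(d/dx+\hat\alpha)(d/dx-\alpha)$. In each case $Q=A+A^\dagger$ satisfies eq. (4.2). Together with eq. (6.5), this exhausts $U(2)\times U(2)$ and all positions.

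## 7 Summary and discussions

On a circle without walls, double degeneracy of all but finitely many levels forces a supercharge built from the half-turn and a differential operator. We have used this fact to find every $N=2$ supersymmetric Hamiltonian of that kind. We have also classified the free systems, where the order of the supercharge is at most two, and characterized the two-wall superpotential models.

The models of ref. [4] fit into these results as follows. Their free models with $\mathcal G\ne\pm\mathcal R$ have no walls. Types (A,A) and (B,B) are the two-point members of class (a) with $W'=0$, while types (A,B) and (B,A) belong to class (b). Their models with a superpotential are unitarily equivalent, by a constant $su(2)$ rotation, to those with $\mathcal G=\mathcal R$, which Result 4 characterizes. The restriction on connection conditions found there concerns supercharges proportional to $d/dx$. Section 6.2 shows that every $U(2)$ interaction has a partner with which it admits a supercharge of order at most two. The conclusion of ref. [7], that a single transmitting singularity gives supersymmetry only when it is a phase $\pm1$, is a special case of Result 3.

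In the absence of point interactions, class (b) is Borg's half-period theorem [13]; see also the extension in ref. [14]. Class (a) for continuous potentials is the theorem of Zagordi and Michelangeli [15], and such self-isospectral potentials were studied by Dunne and Feinberg [16]. Our eq. (3.7) takes from ref. [15] the idea of dividing a difference of solutions by $F$ and applying the Phragmén–Lindelöf theorem. There it is applied to one matrix entry, with $m=1$. Using the whole matrix gives arbitrary $m$ and the conditions at the singularities. The proof of Result 4 adapts the entire-function method used for the two-spectra theorem [17].

Higher-order Darboux transformations that produce a half-period shift were known for finite-gap examples [18] and for the Whittaker–Hill potential [12]. Results 1 and 2 show that such a transformation exists whenever there are finitely many singlets. Closed gaps for special pairs of point interactions, including pairs of $\delta$ and of $\delta'$ interactions, were determined by Yoshitomi and Niikuni [19]. Those papers treat two centres of prescribed types. To our knowledge, the classification for arbitrarily many general interactions and the bound $m\le2$ are new.

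We have not determined which members of class (b) have additional first-order supercharges, as those of ref. [4] do. Nor have we treated three or more walls. The extended supersymmetries with $N\ge4$ of ref. [6] require fourfold degeneracy, which for Hamiltonians of the form (2.1) needs at least four walls.
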